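# Ballistic dynamic resonance energy transfer in unknown disorder, and its speed limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phonon shared by several molecules can bring them into resonance and move an exciton through a disordered landscape. The existing evidence for this mechanism comes from short chains whose couplings are adapted to the landscape. In this work, we prove that it operates in chains of any length and needs no such adaptation. For dipolar coupling $J$ and disorder of width $W\ge J$, we construct one thermal harmonic mode that works for every landscape. It delivers the exciton across $N$ molecules, with probability tending to one, in a time $O\big(NWJ^{-2}\ln(NW/J)\big)$. We also derive a sum rule which shows that no bath, drive or feedback acting on the molecular energies can succeed in less than order $NW/J^2$ without prior knowledge of the disorder. A single undriven phonon is therefore optimal up to a logarithm.

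## 1. Introduction

A coherent excitation crosses an ordered chain ballistically, but random site energies localize it [1]. An environment can release it again. Dephasing does so at the price of diffusive motion [2,3], and relaxation gives a drift when the landscape runs downhill. Lim, Tame, Yee, Lee and Lee [4] proposed a coherent alternative, phonon-induced dynamic resonance energy transfer (DRET). Here a shared mode, displaced by the creation of the exciton, sweeps the molecules through resonance. They demonstrated it numerically for up to seven molecules, with couplings chosen for each landscape.

Vibrationally assisted transfer has since been studied in small ion crystals [5,6], and landscapes and dephasing profiles have been optimized numerically for given chains [7,8]. Transport by adiabatic passage is well established when the sweep is imposed from outside [9–11]. In DRET, by contrast, the sweep is a quantum degree of freedom that spreads and recoils at every hop.

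Upper limits on the speed come from Lieb–Robinson bounds [12], whose velocity is of order $J$ regardless of the site energies. Gebert, Moon and Nachtergaele [13] showed that strong impurities reduce the prefactor, but not the velocity. Baldwin [14] excluded ballistic motion for sufficiently heavy-tailed fields. These two works treat interacting spins, but neither lowers the velocity for bounded disorder.

In this paper, we consider one exciton and an environment that is fixed before the disorder is drawn. We establish three features:

- (a) One shared mode carries the exciton ballistically, in a set direction, through every landscape of width $W$ and of any prescribed length.
- (b) For any environment coupled to the site energies, the speed is at most $2\pi eJ^2/W$.
- (c) The scale $J^2/W$ is attained, within a constant by feedback and within a logarithm by the single mode.

To our knowledge, (a) and (b) are new. The derivation of (a) adapts the iteration on shrinking complex domains used in exponentially accurate adiabatic and Born–Oppenheimer theory [15–17], with estimates that are uniform in the chain. The derivation of (b) draws on spectral averaging [18] and on the deletion of sites used in localization theory [19]. For two levels and a classical drive, it is closely related to the energy–bandwidth identity for magnetic resonance pulses [20].

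## 2. Exciton and shared phonon

We set $\hbar=1$ and label the molecules $j=0,\dots,N$. The single-exciton Hamiltonian is

$$
H=\sum_{j=0}^N(\Omega_j+B_j)|j\rangle\langle j|+J\sum_{j=0}^{N-1}\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big),\tag{1}
$$

where $\Omega_j$ is the energy of molecule $j$, and $B_j$ is the Hamiltonian of the environment while that molecule is excited. The exciton position is $X=\sum_jj|j\rangle\langle j|$. The exciton is created at molecule 0 at $t=0$.

In this section the environment is the shared mode of [4],

$$
B_j=\frac{p^2}{2m}+\frac12m\omega^2(q-d_j)^2 ,
$$

with exciton–phonon couplings $f_j=(m\omega^3/2)^{1/2}d_j$. The mode starts in the thermal state, at temperature $T$, of the undisplaced oscillator.

### 2.1 Dynamic resonance along the chain

We space the equilibrium positions equally, $d_j=(L+j)a$. With $x=q/a-L$, $M=ma^2$ and $\kappa=M\omega^2$,

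$$
H=-\frac{\partial_x^2}{2M}+h(x),\qquad
h(x)=\sum_j\Big[\Omega_j+\frac\kappa2(x-j)^2\Big]|j\rangle\langle j|+J\sum_j\big(|j\rangle\langle j+1|+\text{h.c.}\big).\tag{2}
$$

The picture behind this choice is the following. The phonon starts near $x=-L$ and falls towards $x=0$, where it has speed $v=\omega L$ and kinetic energy $K=\kappa L^2/2$. If $\kappa$ is well above the disorder, the surfaces of molecules $j$ and $j+1$ cross near $x=j+\frac12$. The disorder shifts these crossings but cannot reorder them. Each hop moves the bottom of the phonon's well forward by one unit, so the phonon never climbs out of a well. It coasts along the lowest surface and takes the exciton with it.

The Landau–Zener parameter of a crossing is $\Lambda=J^2/(\kappa v)$. We take $\Lambda$ and $L$ as the free parameters and set

$$
\kappa=10W,\qquad v=\frac{J^2}{10W\Lambda},\qquad \omega=\frac vL,\qquad f_j=(L+j)\sqrt{\kappa\omega/2}.\tag{3}
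$$

None of these quantities depends on the individual $\Omega_j$.

### 2.2 Directed ballistic transfer

The following statement, proved in appendix A, concerns the full quantum dynamics of equation (2).

**Result 1.** *There are absolute constants $c,C>0$ with the following property. Let $N\ge1$, $W\ge J>0$, $k_BT\le W$, $\Lambda\ge C$ and $L\ge\Lambda^2$. Choose the mode as in (3), and define*

$$
t_s=\frac{\pi}{2\omega}+\frac sv,\qquad \varepsilon=L^{-2/5}+(N+\sqrt L)\,\frac WJ\,e^{-c\Lambda}.
$$

*Then for every landscape with $|\Omega_j|\le W/2$:*

*(i) at time $t_s$, for $0<w\le s\le N-2w$,*

$$
\Pr\big(|X-s|>2w\big)\le C\Big[\varepsilon+\frac{(1+s/L)^2}{w^2}\Big];\tag{4}
$$

*(ii) at time $t_s$ with $s=N+\sqrt L$,*

$$
\Pr(X=N)\ge1-C\Big[\varepsilon+\frac{N^2}{L^3}\Big].\tag{5}
$$

The disorder penalty $e^{-c\Lambda}$ is exponentially small, so the range grows exponentially as the speed is reduced. Take $\Lambda=\max\{C,(2/c)\ln(NW/J)\}$. Two choices of $L$ are then of interest.

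*Ballistic motion with little energy.* Let $L=\Lambda^2$ and $w=s/\Lambda$. For $\Lambda^2\le s\le N/2$, equation (4) places the exciton within $s(1\pm2/\Lambda)$ with probability $1-O(\Lambda^{-4/5})$. The energy given to the phonon is $K=5W\Lambda^4$, which grows only as a power of $\ln N$. No downhill gradient and no dissipation are needed.

*End-to-end delivery.* Let $L=N\ge\Lambda^2$. This costs more energy, $K=5WN^2$, but keeps the wave packet narrow. Equation (5) gives

$$
\Pr(X=N)\ge1-O(N^{-2/5})\quad\text{at a time}\quad t\le\frac{4N}{v}=O\Big(\frac{NW}{J^2}\ln\frac{NW}{J}\Big).\tag{6}
$$

The arrival time is the same for all landscapes.

## 3. Speed limit under phonon relaxation, thermal noise and control

We now let the $B_j(t)$ in equation (1) be arbitrary self-adjoint operators on an arbitrary environment. They may be unbounded and time dependent, provided that each generates a strongly continuous unitary propagator. The initial state of the environment is also arbitrary. This class includes local and shared baths of any spectral density and temperature, classical drives, and controllers that measure the exciton position and apply feedback. We require only that neither the $B_j$ nor the initial state depend on the $\Omega_j$.

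**Result 2.** *For $1\le n\le N$, all $t\ge0$, and any fixed values of the remaining energies,*

$$
\int_{\mathbb R^n}d\Omega_1\cdots d\Omega_n\,\Pr\big(X(t)\ge n\big)\le\frac{(2\pi J^2t)^n}{n!}.\tag{7}
$$

*In particular, if the $\Omega_j$ are independent with probability densities at most $1/W$, the disorder average obeys*

$$
\overline{\Pr\big(X(t)\ge n\big)}\le\frac1{n!}\Big(\frac{2\pi J^2t}{W}\Big)^n.\tag{8}
$$

The proof is in appendix B. No weak-coupling or Markov approximation is made. An environment can decide which landscapes are transmitted, but equation (7) limits their total volume.

Put $v_*=2\pi eJ^2/W$. The right side of (8) is at most $(v_*t/n)^n\le e^{v_*t-n}$. Hence $X$ is stochastically dominated by $v_*t$ plus a unit exponential variable, and the root mean square displacement satisfies

$$
\Big(\overline{\langle X^2\rangle}\Big)^{1/2}\le v_*t+\sqrt2.\tag{9}
$$

### 3.1 Optimality

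Suppose that a device delivers the exciton to molecule $N$ with probability at least $P$ for every landscape with $|\Omega_j|\le W/2$. Applying (8) to uniform disorder gives

$$
t\ge P^{1/N}\,\frac{NW}{2\pi eJ^2}.\tag{10}
$$

Thus the single mode of equation (6) is optimal among all these environments, up to a factor of order $\ln(NW/J)$.

With feedback, the logarithm disappears. Suppose that the exciton is known to be at $j$. Detune all molecules except $j$ and $j+1$ far away, wait a time $1/W$, and measure the position. In the limit of large detuning and fast measurement, the hop succeeds with probability $(J/R)^2\sin^2(R/W)$, where

$$
R^2=J^2+(\Omega_j-\Omega_{j+1})^2/4\le5W^2/4 .
$$

This probability exceeds $0.6J^2/W^2$. Repeating the step gives a mean speed of at least $0.6J^2/W$. For $W\ge J$, the best speed available without prior knowledge of the landscape therefore lies between $0.6J^2/W$ and $2\pi eJ^2/W$.

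## 4. Coupling structure tuned to the disorder

The seven-molecule example of [4] (figure 6(c),(d) there) moves at a speed of order $J$. Its listed parameters show why this does not conflict with Result 2. The energies $\Omega_j$ span more than $2J$, but the vertical excitation energies $\Omega_j+f_j^2/\omega$ agree to within $0.01J$. The couplings thus encode the landscape.

Such tuning is always possible when the landscape is known. Choose $f_j^2=\omega(W/2-\Omega_j)$ and start from the phonon vacuum. The vertical energies are then equal, and $|f_j|\le\sqrt{W\omega}$. By Duhamel's formula, the state differs in norm from that of an ordered chain with an idle phonon by at most $t\sqrt{W\omega}$. As $\omega\to0$, the speed of order $J$ is recovered.

The independence assumption in Result 2 is therefore necessary. Not knowing the landscape costs a factor of order $W/J$ in speed.

## 5. Generalization to networks

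The speed limit extends to any finite network with couplings $J_{jk}$, under the same assumptions on the environment and the disorder. Define the matrix $\mathsf K_{jk}=|J_{jk}|\sum_l|J_{jl}|$. Appendix B shows that the population $P_j$ of molecule $j$ obeys

$$
\overline{P_j(t)}\le\big[\exp(2\pi t\,\mathsf K/W)\big]_{j0}.\tag{11}
$$

Suppose that each molecule has at most $z$ neighbours and $|J_{jk}|\le J$. The averaged probability of being at least $n$ bonds from the origin is then at most $\sum_{l\ge n}(2\pi z^2J^2t/W)^l/l!$. The speed is of order $J^2/W$ at most, in every dimension.

## 6. Summary

We showed that dynamic resonance with one shared phonon transfers an exciton through arbitrarily long chains without being tuned to their disorder. We also showed that its speed is within a logarithm of the limit $J^2/W$ that holds for every environment coupled to the site energies.

Result 1 is asymptotic, and its constants have not been optimized. It assumes nearest-neighbour hopping and an undamped mode with $\omega\ll J$, whereas [4] considered $\omega\sim J$. It gives directed motion from one end, and makes no claim about blocking the reverse transfer. We have not determined whether a single harmonic mode can avoid the logarithm.

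## Appendix A. Derivation of the transfer estimate

Below, $C$ and $c$ are absolute positive constants whose values may change, and $\Lambda$ is larger than a suitable absolute constant. We may assume $\varepsilon\le1$. Until section A.6 we only need $L\ge\Lambda^2/2$. Define

$$
\delta=\frac J\kappa\le\frac1{10},\qquad y=\sqrt L,\qquad I=[-3y,N+2y],\qquad k_*=Mv,\qquad \sigma^2=\frac1{2M\omega}.
$$

Equation (3) gives

$$
v=\frac{J\delta}{\Lambda},\qquad k_*=\frac{\Lambda L^2}{\delta^2},\qquad \sigma=\frac{\delta}{\sqrt{2\Lambda L}},\qquad K=\frac{k_*v}2 .
$$

For real $x$, let $\bar x$ be the nearest point of $[0,N]$, and let $\ell=|x-\bar x|$.

We first construct stationary waves on the lowest surface, and then superpose them into a packet. Finally we match this packet to the state produced by the initial fall of the phonon.

### A.1 The lowest surface

Let $D_l$ be the diagonal entries of $h(x)$, and let $j$ be the molecule nearest to $x$. Let $E_0(x)$ be the lowest eigenvalue and $\varphi(x)$ its real unit eigenvector. The hopping term has norm at most $2J$, so $D_j-W-2J\le E_0\le D_j$.

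*Gap.* Every molecule other than the two nearest to $x$ has $D_l\ge D_j+\kappa/2-W=D_j+4W$. Cut the bonds joining this pair to the rest. They are disjoint, so together they have norm at most $J$.

The pair has eigenvalues $e_-\le D_j$ and $e_+\ge e_-+2J$. The spectrum of the rest is at least $D_j+4W-2J\ge e_-+2J$. After restoring the bonds, the second eigenvalue is at least $e_-+J$, while $E_0\le e_-$ by the variational principle. The gap is therefore at least $J$.

*Confinement.* With $n=|l-j|$, we have $(x-l)^2-(x-j)^2\ge n^2-n\ge2(n-1)$. Hence $\kappa n\le|D_l-E_0|+\kappa+W$. Outside the chain we also have $\kappa\ell n\le D_l-E_0$. For any vector $u$, these give

$$
\kappa\|(X-j)u\|\le\|(h-E_0)u\|+2\kappa\|u\|,\qquad
\kappa\ell\,\|(X-j)u\|\le\|(h-E_0)u\|+2J\|u\|.\tag{A.1}
$$

Outside the chain, the gap is at least $\kappa\ell+4W-2J\ge\kappa\ell$. Let $G$ be the inverse of $h-E_0$ on the excited states, with $G\varphi=0$. Differentiating the eigenvalue equation gives $\varphi'=\kappa G(X-j)\varphi$, so

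$$
\|(X-j)\varphi\|\le2\delta/\ell,\qquad \|\varphi'\|\le2\delta/\ell^2\qquad(\ell\ge1).\tag{A.2}
$$

We choose $\varphi$ continuous in $x$, with $\langle0|\varphi\rangle>0$ for $x\le-1$.

*Analyticity.* For complex $\zeta$,

$$
h(x+\zeta)=h(x)-\kappa\zeta(X-j)+\kappa\zeta(x-j)+\kappa\zeta^2/2,
$$

and the last two terms are scalars. On the circle $|z-E_0(x)|=J/2$ we have $\|(h-z)^{-1}\|\le2/J$. By (A.1), also $\kappa\|(X-j)(h-z)^{-1}\|\le5/\delta$. For $|\zeta|\le\rho_0=\delta/100$, the Neumann series therefore has ratio at most $1/20$.

The spectral projector $\Pi$ defined by this circle is analytic in $\zeta$. It differs from its value at $\zeta=0$ by at most $1/19$, so it has rank one. It is symmetric because $h$ is. Thus $\Pi\varphi(x)/(\varphi(x)^{\mathsf T}\Pi\varphi(x))^{1/2}$ continues $\varphi$ analytically, with $\varphi^{\mathsf T}\varphi=1$ and $\Pi=\varphi\varphi^{\mathsf T}$. The maximum principle in $z$ bounds the reduced resolvent.

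On the complex $\rho_0$-neighbourhood of $I$ we conclude that $\varphi$, $G$ and $E_0$ are analytic, with

$$
\|\varphi\|\le2,\qquad \|G\|\le5/J,\qquad |E_0|\le CK/L.\tag{A.3}
$$

### A.2 Stationary waves

For complex $E$ with $|E-K|<K/4$, let $k^0(x,E)=\sqrt{2M(E-E_0(x))}$. Then $k_*/2\le|k^0|\le2k_*$. To a vector function $F(x,E)$ we associate

$$
u=\varphi+GF,\qquad \nu=\varphi^{\mathsf T}F,\qquad \mu=\frac{M\nu}{k^0},\qquad k=k^0+\mu,\qquad S=\int_{x_1}^xk\,dx,
$$

where $x_1=-y$. Since $(h-E_0)GF+\nu\varphi=F$, substitution into (2) gives

$$
(H-E)\,e^{iS}u=e^{iS}\big[F-\mathcal F(F)\big],\qquad
\mathcal F(F)=\frac{2iku'+ik'u+u''-\mu^2u}{2M}-\nu GF.\tag{A.4}
$$

Let $\|\cdot\|_\rho$ be the supremum over the $\rho$-neighbourhood of $I$ and over $E$, with $\rho\le\rho_0$. Take analytic $F,\tilde F$ with $\|F\|_\rho,\|\tilde F\|_\rho\le\beta J$ and $\beta\le1$. By (A.3) and $J/v\le k_*$, we have $\|u\|\le C$, $|k|\le Ck_*$ and $|\mu|\le C\beta J/v$. Moreover,

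$$
\|u-\tilde u\|_\rho+\|k-\tilde k\|_\rho/k_*\le C\|F-\tilde F\|_\rho/J .
$$

By Cauchy's estimate, each derivative costs a factor $C/\tau$ when $\rho$ is reduced by $\tau$. Using also $Mv^2\ge J$, we obtain

$$
\|\mathcal F(F)-\mathcal F(\tilde F)\|_{\rho-\tau}\le C_1(\lambda+\lambda^2+\beta)\|F-\tilde F\|_\rho,\qquad \lambda=\frac{v}{J\tau}=\frac{\delta}{\Lambda\tau}.\tag{A.5}
$$

Here $\lambda$ comes from the first derivatives, $\lambda^2$ from $u''$, and $\beta$ from the two remaining terms. The same estimates give $\|\mathcal F(0)\|_{\rho_0/2}\le C_1J/\Lambda$.

Set $F_0=0$ and $F_{l+1}=\mathcal F(F_l)$. Take $n=\lfloor c_1\Lambda\rfloor$, $\tau=\rho_0/4n$ and $\beta=2C_1/\Lambda$. For small $c_1$ and large $\Lambda$, the factor in (A.5) is at most $1/2$. Induction then gives

$$
\|F_{l+1}-F_l\|_{\rho_0/2-l\tau}\le2^{-l}C_1J/\Lambda\qquad(0\le l\le n),
$$

and all the iterates remain below $\beta J$ on these domains.

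From now on $F=F_n$, and $r=F_n-F_{n+1}$ is the residual in (A.4). For real $x\in I$, the functions $u,k,r$ are analytic in $E$ and satisfy

$$
\varphi^{\mathsf T}u=1,\quad \|u\|\le C,\quad \|u'\|+|\mu|\le\frac C\delta,\quad \|r\|\le Je^{-c\Lambda},\quad \|(X-\bar x)u\|\le\frac C{1+\ell}.\tag{A.6}
$$

The last bound follows from (A.1), because $(h-E_0)u=(1-\Pi)F$. We write $\varepsilon_1=|I|Je^{-c\Lambda}/v$. After decreasing the constant $c$ in the definition of $\varepsilon$, we have $\varepsilon_1\le C\varepsilon$.

### A.3 Wave packets

Define

$$
p_1=k_*\sqrt{1-1/L},\qquad E_1=\frac{p_1^2}{2M}+E_0(x_1),\qquad \Xi=\frac{k_*}L,\qquad t_1=\frac1\omega\arccos\frac yL .
$$

Note that $\sigma\Xi\ge y$. We write $E=E_1+v\xi$. For $|\xi|<4\Xi$ we have $|E-K|\le CK/L$. The formula for $k^0$, together with Cauchy's estimate for $\mu$ in $E$, then gives

$$
k=k_*[1+O(1/L)],\qquad \partial_\xi k=1+O(1/L).\tag{A.7}
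$$

For real $\xi$, the wave $\psi=e^{iS}u$ has current

$$
\mathcal J=M^{-1}\,\mathrm{Im}\langle\psi,\psi'\rangle=v\|\psi\|^2[1+O(1/L)].
$$

By (A.4) and $\|u\|\ge1$, we have $|\mathcal J'|\le2\|\psi\|^2\|r\|\le C\mathcal J\|r\|/v$. Gronwall's inequality gives $|e^{iS}|\le Ce^{C\varepsilon_1}\le C$ on $I$.

Let $g$ be smooth and supported in $[-\Xi,\Xi]$. Let $A(x,\xi)$ be bounded, and analytic in $|\xi|<2\Xi$. Define

$$
\Psi[g,A](x,t)=\frac1{\sqrt{2\pi}}\int g(\xi)A(x,\xi)\,e^{iS-i(E_1+v\xi)(t-t_1)}\,d\xi .
$$

We claim that, for every $t$,

$$
\|\Psi[g,A](t)\|_{L^2(I)}\le C\|g\|_2\sup\|A\|.\tag{A.8}
$$

At fixed $x$, Plancherel's theorem gives $\int\|\Psi[g,A]\|^2dt\le Cv^{-1}\|g\|_2^2\sup\|A\|^2$. Consider first $A=u$, for which

$$
(H-i\partial_t)\Psi[g,u]=\Psi[g,r],\qquad \partial_x\Psi[g,u]=\Psi[g,iku+u'].
$$

Integrate the continuity equation over $I\times(-\infty,t]$. The norm on $I$ vanishes as $t\to-\infty$, by the Riemann–Lebesgue lemma. By Cauchy–Schwarz, the currents through the two ends contribute at most $C\|g\|_2^2\,k_*/(Mv)=C\|g\|_2^2$. The source contributes at most $C\varepsilon_1\|g\|_2^2$. This proves (A.8) for $A=u$.

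The scalar case $A=1$ follows from $\Psi[g,1]=\varphi^{\mathsf T}\Psi[g,u]$. In general, expand $A=\sum_lA_l(x)(\xi/\Xi)^l$, where $\|A_l\|\le2^{-l}\sup\|A\|$. Applying the scalar case to each $g(\xi)(\xi/\Xi)^l$ and summing proves (A.8).

We now fix $g_0=(2\sigma^2/\pi)^{1/4}e^{-\sigma^2\xi^2}$ and $g=g_0\,\vartheta(\xi/\Xi)$. Here $\vartheta$ is a fixed smooth cutoff, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Then $\|g^{(l)}\|_2\le C\sigma^l$ for $l\le2$. Put

$$
\Psi=\Psi[g,u],\qquad Z=x-x_1-v(t-t_1),\qquad b=\sigma+|x-x_1|/L .
$$

By (A.7), $Q=\partial_\xi S-(x-x_1)$ satisfies $|Q|\le C|x-x_1|/L$. Integration by parts in $\xi$ gives

$$
Z\,\Psi[g,A]=\Psi[ig',A]+\Psi[g,\,i\partial_\xi A-QA].
$$

Each $\xi$-derivative of $A$ costs $C/\Xi\le C\sigma$ when the radius of analyticity is reduced by $\Xi$. We apply this identity twice, starting from radius $4\Xi$, and then use (A.8). Together with the last bound in (A.6), this yields for all $t$, in $L^2(I)$,

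$$
\|(Z/b)^2\Psi\|\le C,\qquad \|(Z/b)^2\partial_x\Psi\|\le Ck_*,\qquad \|(1+\ell)(X-\bar x)\Psi\|\le C.\tag{A.9}
$$

### A.4 The initial fall and matching

Let $\chi(x,t)$ be the coherent state of $-\partial_x^2/2M+\kappa x^2/2$ with centre $x_c=-L\cos\omega t$. Its width is $\sigma$. Let $\Phi(t)$ be the exact solution of (2) that equals $|0\rangle\chi$ at a time $t_i$ with $|\omega t_i|\le\frac12$. The phonon vacuum corresponds to $t_i=0$.

Until time $t_1$ we have $x_c\le-y$. We use the trial state $e^{-i\alpha}\varphi(x_c)\chi$, with $\dot\alpha=E_0(x_c)-\kappa x_c^2/2$. Since $h(x)-\kappa x^2/2$ is linear in $x$, with slope $-\kappa X$,

$$
(H-i\partial_t)\,e^{-i\alpha}\varphi(x_c)\chi=-e^{-i\alpha}\big[\kappa(x-x_c)X\varphi(x_c)+i\dot x_c\varphi'(x_c)\big]\chi .
$$

By (A.2), the norm of the right side is at most $2J\sigma/|x_c|+2\delta|\dot x_c|/x_c^2$. Its integral up to $t_1$ is at most

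$$
C\frac{J\sigma}{v}\ln L+\frac Cy\le C\sqrt{\frac\Lambda L}\,\ln L+\frac Cy\le CL^{-1/5}.
$$

Also $\varphi(x_c)=|0\rangle+O(1/y)$. Up to a constant phase, Duhamel's formula therefore places $\Phi(t_1)$ within $CL^{-1/5}$ of

$$
\Phi_1=\frac{|0\rangle}{\sqrt{2\pi}}\int g_0(\xi)\,e^{i(p_1+\xi)(x-x_1)}\,d\xi .
$$

We next compare $\Phi_1$ with $\Psi(t_1)$. Let $R=L^{1/10}$, and consider the window $|x-x_1|\le R\sigma$. There $u=|0\rangle+O(1/y)$, by (A.2) and (A.6). We also have $k^0(x_1,E_1)=p_1$ and $|E_0'|\le C\kappa y$, so

$$
k=p_1+\xi+O\big(|\xi|/L+\kappa yR\sigma/v+1/\delta\big).
$$

Since $\kappa\sigma^2/v=1/2L$ and $\sigma/\delta\le1/y$, integration over $x$ gives

$$
S=(p_1+\xi)(x-x_1)+O\big((1+\sigma|\xi|)R^2/y\big).
$$

The cutoff $\vartheta$ removes only a Gaussian tail of relative size $O(e^{-L/4})$. Hence $\|\Psi-\Phi_1\|\le C\sigma^{-1/2}R^2/y$ pointwise in the window. The $L^2$ error there is at most $CR^{5/2}/y=CL^{-1/4}$.

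Outside the window, both states have norm at most $C/R^2=CL^{-1/5}$. This follows from (A.9) for $\Psi$, and from the Gaussian tail for $\Phi_1$.

### A.5 Propagation

Let $s\ge0$, $w\ge2$ and $s+2w\le N+2y$. Put $\gamma=(1+s/L)/w$, and assume $\gamma\le1$, since otherwise the bounds below are trivial.

Choose a smooth function $0\le\theta(x)\le1$ that equals one on $[-2y,s+w]$ and vanishes outside $[-3y,s+2w]$. Its derivatives are taken on the scale $y$ in the left transition region and on the scale $w$ in the right one. Then

$$
(H-i\partial_t)\,\theta\Psi=\theta\,\Psi[g,r]-\frac{\theta'\partial_x\Psi}M-\frac{\theta''\Psi}{2M}.
$$

We integrate the norm of the right side from $t_1$ to $t_s$. The first term contributes at most $C\varepsilon_1$, by (A.8).

For the other terms, note that $|x_1+v(t_s-t_1)-s|=L\arcsin(y/L)-y\le1$. In the right transition region we thus have $|Z|\ge w/2+v(t_s-t)$ and $b\le Cw(\gamma+1/L)$. By (A.9), its contribution is at most

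$$
\frac{Cv}{w}\int_{t_1}^{t_s}\frac{w^2(\gamma+1/L)^2\,dt}{[w/2+v(t_s-t)]^2}\le C(\gamma+1/L)^2 .
$$

In the left transition region, $|Z|\ge y+v(t-t_1)$ and $b\le C/y$, which gives $C/y^4$. Finally, (A.9) bounds the norm of the part of $\theta\Psi(t_s)$ with $|x-s|>w$ by $C(\gamma+1/L)^2$.

Combining these bounds with section A.4, we find, up to a constant phase,

$$
\big\|\Phi(t_s)-\mathbf 1_{|x-s|\le w}\Psi(t_s)\big\|\le C\big(L^{-1/5}+\varepsilon_1+\gamma\big).\tag{A.10}
$$

For $|x-s|\le w$, we have $|\bar x-\bar s|\le w$. If in addition $s-w\ge N+y/4$, then $\bar x=N$ and $\ell\ge y/4$. The last bound in (A.9) and equation (A.10) now give, at time $t_s$,

$$
\Pr(|X-\bar s|>2w)\le C(\varepsilon+\gamma^2),\tag{A.11}
$$

$$
\Pr(X\ne N)\le C(\varepsilon+\gamma^2)\qquad\text{if } s-w\ge N+y/4.\tag{A.12}
$$

### A.6 Thermal average

The thermal state is a Gaussian mixture of coherent states [21]. Let $\varrho$ be the distance of a component from the vacuum in the phase plane $(x,\dot x/\omega)$. With $\bar n$ the thermal occupation,

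$$
\langle\varrho^2\rangle=4\sigma^2\bar n\le2k_BT/\kappa\le1/5 .
$$

For part (i) of Result 1, we may assume $w\ge4$. For part (ii), we take $w=y/2$. By Chebyshev's inequality, the components with $\varrho>\min\{L/10,\,1/(6\gamma)\}$ have total weight at most $C(L^{-2}+\gamma^2)$, and we discard them.

Every other component has an orbit $-L'\cos\omega(t-t_0)$, with $|L'-L|\le\varrho$ and $|\omega t_0|\le2\varrho/L$. Sections A.1–A.5 apply to it after a shift of the time origin, with the parameters

$$
L',\qquad v'=\omega L',\qquad \Lambda'=\Lambda L/L' .
$$

These satisfy $L'\ge\Lambda'^2/2$. The time $t_s$ corresponds to $s'=v'(s/v-t_0)$, and

$$
|s'-s|\le\varrho\,(3+s/L)\le w/2 .
$$

We use (A.11) and (A.12) with $s'$ and $w'=w/2$. In part (i), $0\le s'$ and $s'+2w'\le N$, and $|X-s|>2w$ implies $|X-s'|>2w'$. This gives (4).

In part (ii), $s'-w'\ge N+y/2$ and $s'+2w'\le N+7y/4\le N+2\sqrt{L'}$. Since $\gamma^2\le C(1/L+N^2/L^3)$, this gives (5). ∎

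## Appendix B. Derivation of the sum rule

By convexity, we may take a pure initial state. We pass to the interaction picture of $\sum_jB_j(t)|j\rangle\langle j|$. This leaves the populations and the terms $\Omega_j|j\rangle\langle j|$ unchanged. The Hamiltonian becomes bounded and strongly continuous in time, and each hopping block keeps its norm.

### B.1 Averaging over one energy

Let $\Pi$ project onto a molecule that is initially unoccupied. Write the Hamiltonian as $H(t)+\Omega\Pi$, where $\Omega$ is the energy of that molecule, and let $\psi_\Omega$ be the solution. Let $\psi^0$ be the solution with that molecule deleted, generated by $(1-\Pi)H(1-\Pi)$. Put $g(t)=\Pi H(t)\psi^0(t)$. We show that

$$
\int_{\mathbb R}\|\psi_\Omega(t)-\psi^0(t)\|^2\,d\Omega\le2\pi\int_0^t\|g(t')\|^2dt'.\tag{B.1}
$$

The overlap $O(\Omega)=\langle\psi^0(t),\psi_\Omega(t)\rangle$ is entire in $\Omega$, by the Dyson series. For $\mathrm{Im}\,\Omega\le0$ the evolution is contractive, so $|O|\le1$ there.

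Take $\Omega=-i\Gamma$ with $\Gamma>0$, and let $\eta=\psi_\Omega-\psi^0$. Then $i\dot\eta=(H-i\Gamma\Pi)\eta+g$ and $\eta(0)=0$. Therefore

$$
\frac d{dt}\|\eta\|^2\le-2\Gamma\|\Pi\eta\|^2+2\|\Pi\eta\|\,\|g\| .
$$

Integrating and applying Cauchy–Schwarz gives $\int_0^t\|\Pi\eta\|^2\le\Gamma^{-2}\int_0^t\|g\|^2$. In addition,

$$
\frac{d}{dt}\langle\psi^0,\psi_\Omega\rangle=-i\langle g,\Pi\eta\rangle,
\qquad\text{so}\qquad
|1-O(-i\Gamma)|\le\frac1\Gamma\int_0^t\|g\|^2 .
$$

For real $\Omega$, both states are normalized, and $\|\psi_\Omega-\psi^0\|^2=2\,\mathrm{Re}(1-O)$. The Poisson formula for bounded analytic functions in the lower half-plane gives

$$
\int_{\mathbb R}\frac{\Gamma^2}{\Omega^2+\Gamma^2}\,\|\psi_\Omega-\psi^0\|^2\,d\Omega=2\pi\Gamma\,\mathrm{Re}\big[1-O(-i\Gamma)\big]\le2\pi\int_0^t\|g\|^2 .
$$

Monotone convergence as $\Gamma\to\infty$ proves (B.1).

### B.2 Chains

Let $\psi^{[n]}$ be the solution for the chain truncated after molecule $n$, and let $\Pi_n=|n\rangle\langle n|$. Define

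$$
U_n(t)=\int d\Omega_1\cdots d\Omega_n\,\|\Pi_n\psi^{[n]}(t)\|^2,\qquad U_0=1 .
$$

Deleting molecule $n$ from any chain that contains it produces the solution $\psi^{[n-1]}$, for which $\|g\|=J\|\Pi_{n-1}\psi^{[n-1]}\|$. This solution has no weight on $X\ge n$. Hence, for every $n'\ge n$, the probability of $X\ge n$ in the state $\psi^{[n']}$ is at most $\|\psi^{[n']}-\psi^{[n-1]}\|^2$.

Apply (B.1) to $\Omega_n$, and integrate over $\Omega_1,\dots,\Omega_{n-1}$. The result is

$$
\int d\Omega_1\cdots d\Omega_n\,\Pr\nolimits_{\psi^{[n']}(t)}(X\ge n)\le2\pi J^2\int_0^tU_{n-1}(t')\,dt' .
$$

Taking $n'=n$ gives $U_n\le(2\pi J^2t)^n/n!$ by induction. Taking $n'=N$ then gives (7). Bounding the joint density of $\Omega_1,\dots,\Omega_n$ by $W^{-n}$ gives (8). ∎

### B.3 Networks

Let $V_j(t)$ be the largest disorder-averaged population of molecule $j$, over all subnetworks that contain molecule 0. Clearly $V_0\le1$. For $j\ne0$, delete molecule $j$ from a subnetwork. By Cauchy–Schwarz,

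$$
\|g\|^2\le\Big(\sum_k|J_{jk}|\,\|\Pi_k\psi^0\|\Big)^2\le\sum_k\mathsf K_{jk}\|\Pi_k\psi^0\|^2 .
$$

The state $\psi^0$ does not depend on $\Omega_j$. Equation (B.1) and the bound on the density therefore give

$$
V_j(t)\le\delta_{j0}+\frac{2\pi}W\sum_k\mathsf K_{jk}\int_0^tV_k(t')\,dt' .
$$

Since $0\le V_j\le1$, the iteration of this inequality converges and yields (11). ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] M. B. Plenio and S. F. Huelga, New J. Phys. **10**, 113019 (2008).

[3] P. Rebentrost, M. Mohseni, I. Kassal, S. Lloyd and A. Aspuru-Guzik, New J. Phys. **11**, 033003 (2009).

[4] J. Lim, M. Tame, K. H. Yee, J.-S. Lee and J. Lee, *Phonon-induced dynamic resonance energy transfer*, arXiv:1304.3967.

[5] D. J. Gorman et al., Phys. Rev. X **8**, 011038 (2018).

[6] S. Euchner, M. B. M. Svendsen and I. Lesanovsky, arXiv:2605.21250.

[7] M. Lawrence, M. Pocrnic, E. Fung, J. Carrasquilla, E. M. Gauger and D. Segal, arXiv:2508.09371.

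[8] M. Lawrence, E. Wang and D. Segal, arXiv:2604.23005.

[9] Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).

[10] S. Chelkowski, A. D. Bandrauk and P. B. Corkum, Phys. Rev. Lett. **65**, 2355 (1990).

[11] S. Longhi, arXiv:1408.1939.

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[13] M. Gebert, A. Moon and B. Nachtergaele, arXiv:2104.00968.

[14] C. L. Baldwin, Phys. Rev. B **111**, 184204 (2025).

[15] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[16] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[17] G. A. Hagedorn and A. Joye, Commun. Math. Phys. **223**, 583 (2001).

[18] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[19] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[20] C. L. Epstein, J. Magn. Reson. **167**, 185 (2004).

[21] R. J. Glauber, Phys. Rev. **131**, 2766 (1963).
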